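\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\finbox{~\hfill$\Box$}
\def\Om{{\Omega}}
\def\la{{\lambda}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bfseries A Direct Proof of the Nodal Domain Theorem of\\[3pt]
Ancona, Helffer and Hoffmann-Ostenhof}\\[\baselineskip]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $-\Delta+V$, with $V$ bounded, act on a bounded domain
$\Om_0\subset\mathbb R^d$ and on disjoint open subsets
$\Om_1,\dots,\Om_k$, always with Dirichlet conditions. Ancona, Helffer and
Hoffmann-Ostenhof extended Courant's nodal theorem to an inequality between
the counting functions of these operators. We obtain their inequality, in a
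slightly stronger form, by expanding one quadratic form in two ways. The
argument has no case distinction and also yields their converse theorem.
The unique continuation property that it needs is proved here by a short
scaling computation, so that the only spectral fact we quote is the
existence of a basis of eigenfunctions.
\end{abstract}

\section{Introduction}

Let $\Om_0\subset\mathbb R^d$ be bounded, open and connected, let
$V\in L^\infty(\Om_0)$, and put
\begin{equation}
H=-\Delta+V\;.
\end{equation}
Let $\Om_1,\dots,\Om_k$ be nonempty, pairwise disjoint, open subsets of
$\Om_0$. They need not be connected or cover $\Om_0$, and no boundary is
assumed regular. These hypotheses are in force throughout. All functions are
real, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to
$L^2(\mathbb R^d)$. Functions on $\Om_\ell$ are extended by zero, so that
$W_0^{1,2}(\Om_\ell)\subset W_0^{1,2}(\Om_0)$.

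For $0\le\ell\le k$, the Dirichlet realization $H(\Om_\ell)$ has form domain
$W_0^{1,2}(\Om_\ell)$ and compact resolvent \cite{RS}. Hence $L^2(\Om_\ell)$
has an orthonormal basis $(\varphi_j^\ell)_{j\ge1}$ with
\begin{equation}
H(\Om_\ell)\,\varphi_j^\ell=\la_j^\ell\,\varphi_j^\ell\;,\qquad
\la_1^\ell\le\la_2^\ell\le\dots\to+\infty\;.
\end{equation}

Courant's theorem \cite{CH} bounds the number of nodal domains of
$\varphi_j^0$ by $j$. The main theorem of \cite{AHH} replaces the nodal
domains by an arbitrary family $(\Om_\ell)$, and their number by a sum of
counting functions. Our purpose is to give a simpler, self-contained proof of
that theorem.

The statements are in Sections \ref{S2} and \ref{S3}. Section \ref{S4}
establishes the two tools we use, and Section \ref{S5} contains the proofs of
the theorems. The examples of Section \ref{S6} show that the result is sharp
and that it contains unique continuation for eigenfunctions.

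\section{Main results}\label{S2}

Fix $\la\in\mathbb R$. For $0\le\ell\le k$, set
\begin{equation}
\underline n_\ell=\#\{j\;|\;\la_j^\ell<\la\}\;,\qquad
\overline n_\ell=\#\{j\;|\;\la_j^\ell\le\la\}\;,
\end{equation}
and
\begin{equation}
U_\ell=\ker\big(H(\Om_\ell)-\la\big)\;,\qquad
m_\ell=\dim U_\ell=\overline n_\ell-\underline n_\ell\;.
\end{equation}
As in \cite{AHH}, let $n_\ell=\underline n_\ell+1$ if $m_\ell\ge1$, and
$n_\ell=\underline n_\ell$ otherwise. The result to be proved is
\cite[Theorem 2.1]{AHH}.

\begin{theorem}\label{AHHmain}~\\
If $\la\in\sigma\big(H(\Om_0)\big)$, then
\begin{equation}\label{ahh}
\sum_{\ell=1}^k\overline n_\ell\;\le\;
n_0+\min_{0\le\ell\le k}\big(\overline n_\ell-n_\ell\big)\;.
\end{equation}
\end{theorem}

The proof becomes easier when a middle term is inserted. Let
\begin{equation}
K=U_0\cap(U_1\oplus\dots\oplus U_k)\;.
\end{equation}

\begin{theorem}\label{main}~\\
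For every real $\la$,
\begin{equation}\label{chain}
\sum_{\ell=1}^k\overline n_\ell-\underline n_0\;\le\;\dim K\;\le\;
\min_{0\le\ell\le k}m_\ell\;.
\end{equation}
\end{theorem}

Theorem \ref{AHHmain} follows at once: under its hypothesis
$n_0=\underline n_0+1$, and one always has
$m_\ell\le1+\overline n_\ell-n_\ell$.

\begin{remark}~\\
{\rm The proof in \cite{AHH} is by contradiction. It selects an index
$\ell_0$ realizing the minimum in \eqref{ahh}, treats $\ell_0\ge1$ and
$\ell_0=0$ with different trial spaces and different variational formulas,
and splits the first case again. It quotes the variational principle with its
equality case, and the unique continuation theorem. Here no index is
selected. One trial space and one identity, \eqref{identity}, deal with all
of $\Om_0,\dots,\Om_k$ together, and the minimum appears because $K$ embeds in
every $U_\ell$. The identity takes the place of the variational principle,
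and unique continuation is proved.}
\end{remark}

\begin{remark}~\\
{\rm The underlying idea remains Courant's: combine eigenfunctions of the
pieces so as to be orthogonal to the low eigenfunctions of $\Om_0$, and then
use unique continuation. Apart from \cite{AHH}, the closest work is the
partition method of Montiel and Ros \cite{MR}, extended to Lipschitz domains
in \cite[Section 3.1]{CSW}. In our notation their lower bound is
$\underline n_1+\sum_{\ell\ge2}\overline n_\ell\le\underline n_0$, which
says that the left side of \eqref{chain} is at most $m_1$. Keeping track of
the intersection of a trial space with an eigenspace is also familiar from
Filonov's comparison of Dirichlet and Neumann eigenvalues \cite{Fi}.}
\end{remark}

\section{Converse results}\label{S3}

The converse theorems of \cite[Section 3]{AHH} can be read off from
\eqref{chain}. The first is their Theorem 3.1.

\begin{theorem}\label{conv}~\\
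Let $\la\in\sigma\big(H(\Om_0)\big)$ and
$\sum_{\ell=1}^k\overline n_\ell\ge n_0$. Then some $u\in U_0$ has the form
$u=u_1+\dots+u_k$ with $u_\ell\in U_\ell\setminus\{0\}$ for every $\ell$. In
particular, $\la$ is an eigenvalue of every $H(\Om_\ell)$.
\end{theorem}

The second combines their Theorems 3.3 and 3.4. For a nonempty
$L\subset\{1,\dots,k\}$, put
$\Om_*={\rm Int}\big(\bigcup_{\ell\in L}\overline{\Om_\ell}\big)
\setminus\partial\Om_0$, and let $\underline n_*$, $n_*$, $\overline n_*$,
$m_*$ be the numbers attached to $H(\Om_*)$.

\begin{theorem}\label{sub}~\\
Under the hypotheses of Theorem \ref{conv},
$\sum_{\ell\in L}\overline n_\ell\ge n_*$. If moreover \eqref{ahh} is an
equality and $\Om_*$ is connected, then
\begin{equation}\label{subeq}
\sum_{\ell\in L}\overline n_\ell=n_*+
\min\Big(\overline n_*-n_*,\;\min_{\ell\in L}(\overline n_\ell-n_\ell)\Big)\;.
\end{equation}
\end{theorem}

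\section{Basic tools}\label{S4}

\subsection{Expansion of the quadratic form}

Let $q(v)=\int\big(|\nabla v|^2+(V-\la)v^2\big)\,dx$. For $0\le\ell\le k$,
\begin{equation}\label{parseval}
q(v)=\sum_{j\ge1}(\la_j^\ell-\la)\,\langle v,\varphi_j^\ell\rangle^2
\qquad\text{for all }v\in W_0^{1,2}(\Om_\ell)\;.
\end{equation}
Indeed, for large $c$ the form $q+c\|\cdot\|^2$ makes $W_0^{1,2}(\Om_\ell)$ a
Hilbert space, in which the scalar product of $v$ and $\varphi_j^\ell$ is
$(\la_j^\ell-\la+c)\langle v,\varphi_j^\ell\rangle$. The $\varphi_j^\ell$ are
thus an orthogonal basis of this space too, and Parseval's formula gives
\eqref{parseval}.

\subsection{Unique continuation}

The two statements below are classical, and we prove them so that nothing is
hidden in a citation. The method is Carleman's \cite{Ca}; see \cite{ABG,JK}
for much deeper inequalities with power weights. For bounded $V$, the
Rellich--Pohozaev multiplier is enough. The cancellation it produces is the
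one known from limiting Carleman weights \cite{KSU}.

\begin{lemma}\label{carleman}~\\
Let $f$ have compact support in $\{0<|x|<1\}$, with $f$ and $\Delta f$ in
$L^2(\mathbb R^d)$. Then, for all $\tau>0$,
\begin{equation}\label{carl}
2\tau\,\big\|\,|x|^{-\tau}f\,\big\|\le\big\|\,|x|^{-\tau}\Delta f\,\big\|\;.
\end{equation}
\end{lemma}
{\bf Proof.}\\
By mollification we may take $f$ smooth. Put $w=|x|^{-\tau}f$ and
$Aw=x\cdot\nabla w+\frac{d-2}{2}\,w$. The product rule gives
\begin{equation}\label{conj}
|x|^{-\tau}\Delta f=\Delta w+\tau^2|x|^{-2}w+2\tau|x|^{-2}Aw\;.
\end{equation}
The function $Aw$ is the derivative at $t=1$ of $t^{(d-2)/2}w(tx)$. This
scaling preserves $\int|\nabla w|^2$ and $\int|x|^{-2}w^2$, and it multiplies
$\int w^2$ by $t^{-2}$. Differentiating at $t=1$, we find
\[
\langle\Delta w,Aw\rangle=0\;,\qquad
\langle|x|^{-2}w,Aw\rangle=0\;,\qquad
\langle w,Aw\rangle=-\|w\|^2\;.
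\]
The first two relations, \eqref{conj} and $|x|<1$ give
\[
2\tau\|Aw\|^2\le2\tau\langle|x|^{-2}Aw,Aw\rangle
=\langle|x|^{-\tau}\Delta f,Aw\rangle\;,
\]
so $2\tau\|Aw\|\le\|\,|x|^{-\tau}\Delta f\|$. The third gives
$\|w\|\le\|Aw\|$.\finbox

\begin{proposition}\label{uc}~\\
If $u\in U_0$ vanishes on a nonempty open subset of $\Om_0$, then $u=0$.
\end{proposition}
{\bf Proof.}\\
Let $Z$ be the open set of points of $\Om_0$ near which $u=0$ almost
everywhere. We claim that
\begin{equation}\label{grow}
a\in Z,\quad 0<r\le\tfrac12,\quad B(a,2r)\subset\Om_0
\quad\Longrightarrow\quad B(a,r)\subset Z\;.
\end{equation}
Translate $a$ to $0$, choose $\chi\in C_0^\infty(B(0,2r))$ equal to $1$ on
$B(0,r)$, and let $f=\chi u$. Then $\Delta f=(V-\la)f+g$, where
$g=2\nabla\chi\cdot\nabla u+u\,\Delta\chi$ lies in $L^2$ and vanishes on
$B(0,r)$. Since $f=0$ near the origin, Lemma \ref{carleman} applies. With
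$M=\|V-\la\|_\infty$ and $2\tau>M$, we obtain
\[
(2\tau-M)\,r^{-\tau}\|u\|_{L^2(B(0,r))}
\le(2\tau-M)\big\|\,|x|^{-\tau}f\big\|
\le\big\|\,|x|^{-\tau}g\big\|\le r^{-\tau}\|g\|\;.
\]
Cancelling $r^{-\tau}$ and letting $\tau\to\infty$ proves \eqref{grow}.

Now let $b\in\overline Z\cap\Om_0$. Take $r\le\frac12$ with
$B(b,3r)\subset\Om_0$, and $a\in Z\cap B(b,r)$. Then $b\in Z$ by
\eqref{grow}. So $Z$ is nonempty, open and closed in the connected set
$\Om_0$, and $Z=\Om_0$.\finbox

\section{Proofs of the theorems}\label{S5}

\subsection{Proof of Theorem \ref{main}}

The functions $\varphi_j^\ell$ with $\ell\ge1$ and $\la_j^\ell\le\la$ are
orthonormal. In their span, let $T$ be the subspace orthogonal to all
$\varphi_j^0$ with $\la_j^0<\la$. Counting the constraints gives
\[
\dim T\ge\sum_{\ell=1}^k\overline n_\ell-\underline n_0\;.
\]
Let $u\in T$. As the sets $\Om_1,\dots,\Om_k$ are disjoint,
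$q(u)=\sum_{\ell=1}^k q(u|_{\Om_\ell})$. By \eqref{parseval}, this reads
\begin{equation}\label{identity}
\sum_{j}(\la_j^0-\la)\,\langle u,\varphi_j^0\rangle^2
=\sum_{\ell=1}^k\sum_{j}(\la_j^\ell-\la)\,\langle u,\varphi_j^\ell\rangle^2\;.
\end{equation}
By the definition of $T$, every term on the left is $\ge0$ and every term on
the right is $\le0$. So all terms vanish, which means that
$u|_{\Om_\ell}\in U_\ell$ for $\ell=0,1,\dots,k$. Thus $T\subset K$, and the
first inequality in \eqref{chain} follows.

For each $\ell\ge0$, restriction to $\Om_\ell$ maps $K$ into $U_\ell$, and it
is injective by Proposition \ref{uc}. This is the second inequality.\finbox

\medskip
Theorem \ref{AHHmain} is now completely proved. For the converse results, we
write $e$ for the left side of \eqref{chain}.

\subsection{Proof of Theorem \ref{conv}}

The hypotheses give $e\ge1$, so $K$ contains some $u\ne0$. By the injectivity
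just noted, every $u_\ell=u|_{\Om_\ell}$ is nonzero.\finbox

\subsection{Proof of Theorem \ref{sub}}

The open set $\Om_*\subset\Om_0$ contains the $\Om_\ell$ with $\ell\in L$ and
is disjoint from the other pieces. Put
\[
e_*=\sum_{\ell\in L}\overline n_\ell-\underline n_*\;,\qquad
e'=\overline n_*+\sum_{\ell\ge1,\;\ell\notin L}\overline n_\ell
-\underline n_0\;,
\]
so that $e_*+e'=e+m_*$. Apply Theorem \ref{main} in $\Om_0$ to the family
formed by $\Om_*$ and the other pieces. It gives $e'\le m_*$, and
$e'\le m_\ell$ for $\ell\in\{0,\dots,k\}\setminus L$. Hence $e_*\ge e\ge1$,
which proves the first assertion.

If \eqref{ahh} is an equality, then $e\ge\min_\ell m_\ell$, so by
\eqref{chain} $e=m_p$ for some $p\in\{0,\dots,k\}$. If $p\in L$, we have
$e_*\ge m_p$. If $p\notin L$, we have $e'\le e$, that is, $e_*\ge m_*$.
Therefore
\[
e_*\ge\min\big(m_*,\;\min_{\ell\in L}m_\ell\big)\;.
\]
When $\Om_*$ is connected, Theorem \ref{main} in $\Om_*$ turns this into an
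equality. Since $e_*\ge1$, all the multiplicities in it are positive, and the
equality is then \eqref{subeq}.\finbox

\section{Illustrative examples}\label{S6}

\subsection{A rectangle}

Following \cite{AHH}, take $V=0$ and $\la=5$, and cut
$\Om_0=(0,2\pi)\times(0,\pi)$ into two squares $\Om_1,\Om_2$. Then
$\underline n_0=4$, $\overline n_1=\overline n_2=3$ and $m_0=m_1=m_2=2$. All
three members of \eqref{chain} equal $2$, and $K$ is spanned by
$\sin2x\sin y$ and $\sin x\sin2y$.

The same rectangle shows why the pieces must be nonempty, as is tacitly
assumed in \cite{AHH}. For $\Om_1=\Om_0$ and $\Om_2=\emptyset$, inequality
\eqref{ahh} would read $6\le5$.

\subsection{About Proposition \ref{uc}}

One might hope to shorten the proof further by avoiding unique continuation.
However, Proposition \ref{uc} can be recovered from Theorem \ref{AHHmain} in
dimension $d+2$, as follows.

Suppose that $u\in U_0\setminus\{0\}$ vanishes on a ball. Replace $\Om_0$ by
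$\Om_0\times(0,\pi)^2$ and $\la$ by $\la+5$, keeping the potential $V(x)$.
Then $u(x)\sin y\sin2z$ and $u(x)\sin2y\sin z$ are independent eigenfunctions
vanishing near some point $a\in\Om_0$. Take $\Om_2=B(a,\varepsilon)$ and
$\Om_1=\Om_0\setminus\overline{\Om_2}$. For small $\varepsilon$ we have
$m_1\ge2$ and $\overline n_2=n_2=0$.

The dimension is now at least $3$, so $C_0^\infty(\Om_0\setminus\{a\})$ is
dense in $W_0^{1,2}(\Om_0)$. It therefore contains a subspace of dimension
$\underline n_0$ on which $q$ is negative definite. For small $\varepsilon$
this subspace lies in $W_0^{1,2}(\Om_1)$, and \eqref{parseval} gives
$\underline n_1\ge\underline n_0$. Hence
$\overline n_1\ge\underline n_0+2>n_0$, whereas \eqref{ahh} asserts
$\overline n_1\le n_0$.

\footnotesize
\begin{thebibliography}{99}

\bibitem{ABG} W.O.~Amrein, A.M.~Berthier, and V.~Georgescu.
\newblock $L^p$-inequalities for the Laplacian and unique continuation.
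\newblock {\em Ann. Inst. Fourier} 31 (3), p.~153--168 (1981).

\bibitem{AHH} A.~Ancona, B.~Helffer, and T.~Hoffmann-Ostenhof.
\newblock Nodal domain theorems \`a la Courant.
\newblock {\em Doc. Math.} 9, p.~283--299 (2004). We refer to the version
arXiv:math/0403038.

\bibitem{Ca} T.~Carleman.
\newblock Sur un probl\`eme d'unicit\'e pour les syst\`emes d'\'equations aux
d\'eriv\'ees partielles \`a deux variables ind\'ependantes.
\newblock {\em Ark. Mat. Astr. Fys.} 26B, no.~17, p.~1--9 (1939).

\bibitem{CSW} A.~Carlotto, M.B.~Schulz, and D.~Wiygul.
\newblock Spectral estimates for free boundary minimal surfaces via
Montiel--Ros partitioning methods.
\newblock arXiv:2301.03055 (2023).

\bibitem{CH} R.~Courant, D.~Hilbert.
\newblock {\em Methods of Mathematical Physics}, Vol.~I.
\newblock Interscience, New York, 1953.

\bibitem{Fi} N.~Filonov.
\newblock On an inequality between Dirichlet and Neumann eigenvalues for the
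Laplace operator.
\newblock {\em St. Petersburg Math. J.} 16, p.~413--416 (2005).

\bibitem{JK} D.~Jerison, C.E.~Kenig.
\newblock Unique continuation and absence of positive eigenvalues for
Schr\"odinger operators.
\newblock {\em Ann. of Math.} 121, p.~463--494 (1985).

\bibitem{KSU} C.E.~Kenig, J.~Sj\"ostrand, and G.~Uhlmann.
\newblock The Calder\'on problem with partial data.
\newblock {\em Ann. of Math.} 165, p.~567--591 (2007).

\bibitem{MR} S.~Montiel, A.~Ros.
\newblock Schr\"odinger operators associated to a holomorphic map.
\newblock In {\em Global Differential Geometry and Global Analysis}, Lecture
Notes in Math. 1481, p.~147--174. Springer, 1991.

\bibitem{RS} M.~Reed, B.~Simon.
\newblock {\em Methods of Modern Mathematical Physics IV: Analysis of
Operators}.
\newblock Academic Press, 1978.

\end{thebibliography}

\end{document}
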